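\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\cf}{\mathcal F}
\newcommand{\cs}{\mathcal S}
\newcommand{\sm}{\setminus}

\title{A short proof of Whitney's theorem\\ for $2$-complexes in 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos and Kim proved that any two locally flat embeddings into the 3-sphere of a finite, simply connected 2-complex with 3-connected link graphs differ by a homeomorphism of the 3-sphere. We give a short proof of their theorem in its general form, for Whitney complexes, and of its variant for infinite complexes. We cut the 3-sphere open along the complex, and show that the pieces are balls whose boundaries do not depend on the embedding.
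\end{abstract}

\section{Introduction}

A sufficiently connected graph can be drawn on the sphere in at most one way.

\begin{theorem}[Whitney \cite{Whitney}]\label{Whitney}
Any two embeddings of a finite 3-connected graph into $\BS^2$ differ by a homeomorphism of $\BS^2$.
\end{theorem}

The same conclusion for a circle is the Jordan--Schoenflies theorem. One dimension higher, wild embeddings have to be excluded. A closed surface $K\subset\BS^3$ is \emph{bicollared} if it has an open neighbourhood homeomorphic to $K\times\R$, with $K$ corresponding to $K\times\{0\}$.

\begin{theorem}[Generalised Schoenflies theorem \cite{Brown60,Mazur}]\label{GST}
A bicollared 2-sphere splits $\BS^3$ into two closed 3-balls.
\end{theorem}

Georgakopoulos and Kim extended the uniqueness from spheres to 2-complexes.

\begin{theorem}[{\cite[Theorem 1.3]{GK}}]\label{intro}
If $\phi,\psi\colon X\to\BS^3$ are locally flat embeddings of a finite, simply connected 2-complex whose link graphs are 3-connected, then $\psi=\alpha\circ\phi$ for some homeomorphism $\alpha$ of $\BS^3$.
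\end{theorem}

Their main result is more general: it covers all finite, simply connected \emph{Whitney complexes}, and it has a variant for infinite complexes in $\R^3$. Both are stated in Section~\ref{sec main}, and this paper gives a simpler proof of both. An application to group actions can be found in \cite{GKo}.

The argument in \cite{GK} compares the rotation systems of the two embeddings, and uses the local surfaces of Carmesin \cite{Car} to describe the boundaries of the complementary components. These boundaries may touch themselves, so $X$ is subdivided and then enlarged to a `fattened' complex. Both embeddings have to be extended to the new complex, and the hypotheses have to be verified for it again. Our proof leaves $X$ unchanged, and needs neither rotation systems nor fattening.

There are earlier results in the same direction. Carmesin and Lichev \cite{CL} use a uniqueness statement like Theorem~\ref{intro}, which they draw from Carmesin's work. In the piecewise linear category, Casler \cite{Casler} showed that a standard spine determines its 3-manifold, and Repov\v s, Brodskij and Skopenkov \cite{RBS} classified the 3-dimensional thickenings of 2-polyhedra. To apply that classification here one would first have to straighten the embeddings, using the taming theory of Bing \cite{Bing} and Moise. We use none of these results. Apart from textbook facts about plane graphs and topology, we rely on Theorem~\ref{GST} and the collar theorem. These are the two ingredients of the locally flat Schoenflies theorem, which \cite{GK} also needs.

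\medskip
The proof has three steps. Cutting $\BS^3$ along $\phi(X)$ gives a 3-manifold $M$ with boundary, in which all self-contacts have come apart (Section~\ref{sec cut}). Near each point of $X$, the surface $\partial M$ is a family of oriented discs in $X$, and up to a reflection this family does not depend on $\phi$ (Section~\ref{sec sheets}). The components of $M$ are balls (Section~\ref{sec balls}). We then extend the identification of the boundaries radially and glue back (Section~\ref{sec proof}).

Two ideas are taken from \cite{GK}: to apply Theorem~\ref{GST} to one complementary component at a time, and to pass a sign from vertex to vertex along the edges lying in at least three faces. The surface $\partial M$ is a topological counterpart of Carmesin's local surfaces. Cutting by completing the Mazurkiewicz metric is a classical device (see \cite{BBS}), and our argument at a vertex adapts the usual deduction of Theorem~\ref{Whitney} from a theorem of Tutte (see \cite[Chapter 4]{Diestel}).

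\section{Preliminaries}

A \emph{surface} is a 2-manifold without boundary. We use invariance of domain, the Mayer--Vietoris sequence and Alexander duality as in \cite{Hatcher}, and the following theorem of Brown. Its compact case has a short proof in \cite[Proposition 3.42]{Hatcher}.

\begin{theorem}[Collar theorem \cite{Brown62}]\label{collar}
The boundary of a metrisable manifold $M$ has an open neighbourhood homeomorphic to $\partial M\times[0,\infty)$, with each $\xi\in\partial M$ corresponding to $(\xi,0)$.
\end{theorem}

\subsection{Graphs}

We regard graphs as topological spaces and allow loops and parallel edges, except that 3-connected graphs are simple. Let $\Theta_k$ consist of two vertices joined by $k$ edges. Let $\cf$ be the class of graphs homeomorphic to a circle, to $\Theta_3$, or to a finite 3-connected planar graph.

Suppose that $\Gamma\subset\BS^2$ belongs to $\cf$ or is homeomorphic to some $\Theta_k$ with $k\ge2$. The components of $\BS^2\sm\Gamma$ are its \emph{regions}. We need two standard facts \cite[Section 4.2]{Diestel}.
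\begin{itemize}
\item[(P1)] The closure of each region is a disc, bounded by a cycle of $\Gamma$, which is called \emph{facial}. Distinct regions have distinct boundaries unless $\Gamma$ is a circle.
\item[(P2)] If $\Gamma\in\cf$ is not a circle and $C$ is facial, then the space $\Gamma\sm C$ is connected.
\end{itemize}
For $\Theta_3$, (P2) is obvious. Otherwise it is Tutte's theorem \cite{Tutte} that the facial cycles of a 3-connected plane graph are induced and non-separating.

\subsection{2-complexes}

A \emph{2-complex} $X$ is obtained from a graph by attaching discs, the \emph{faces}, along closed walks. We always assume that $X$ is locally finite, and we count incidences with multiplicity. The \emph{link} $L_v$ of a vertex $v$ is the graph with a vertex for each end of an edge at $v$, and an edge for each corner of a face at $v$. If $x$ is interior to an edge lying in $k$ faces we put $L_x=\Theta_k$, and if $x$ is interior to a face we let $L_x$ be a circle.

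\subsection{Local flatness}

For $A\subseteq\BS^2$ write $cA=\{ta: a\in A,\ t\ge0\}\subseteq\R^3$. Let $\phi$ be an embedding of $X$ into $\BS^3$ or $\R^3$. A \emph{chart at $x\in X$} is an open neighbourhood $U$ of $\phi(x)$ together with a homeomorphism
\[
\bigl(U,\ U\cap\phi(X),\ \phi(x)\bigr)\cong(\R^3,\ c\Gamma,\ 0),
\]
where $\Gamma\subset\BS^2$ is a copy of $L_x$. As in \cite{GK}, $\phi$ is \emph{locally flat} if there is a chart at every point.\footnote{The requirement that $\phi(x)$ go to $0$ is tacit in \cite{GK}. It is no restriction for the links that occur below. If $L_x$ is a subdivided 3-connected graph, then $0$ is the only point of $c\Gamma$ with the same local homology as $x$. If $L_x\cong\Theta_k$, we may take $c\Gamma$ to be $k$ half-planes with a common boundary line (a plane if $k=2$), and translate.} No compatibility between different charts is assumed. Restricting a chart to a ball about $0$ and rescaling gives arbitrarily small charts at $x$.

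\section{Whitney complexes and the main result}\label{sec main}

Let $G=G(X)$ be the graph formed by the edges of $X$ that lie in at least three faces, together with their endvertices.

\begin{definition}[\cite{GK}]
A 2-complex $X$ is \emph{Whitney} if $L_v\in\cf$ for every vertex $v$, and $G$ is connected or empty.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.3]{GK}}]\label{main}
If $\phi,\psi\colon X\to\BS^3$ are locally flat embeddings of a finite, simply connected Whitney complex, then $\psi=\alpha\circ\phi$ for some homeomorphism $\alpha$ of $\BS^3$.
\end{theorem}

This contains Theorem~\ref{intro}, where $G$ is the whole 1-skeleton.

From now on $X$ is a Whitney complex. Every edge then lies in at least two faces, so (P1) applies in every chart. A point lies outside $G$ exactly when its link is a circle.

\subsection{Infinite complexes}

The \emph{chambers} of an embedding $\phi\colon X\to\R^3$ are the components of $\R^3\sm\phi(X)$. The embedding is \emph{accumulation-free} if each bounded set contains the images of only finitely many vertices.

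\begin{theorem}[{\cite[Theorem 3.4]{GK}}]\label{main inf}
If $\phi,\psi\colon X\to\R^3$ are locally flat, accumulation-free embeddings of a simply connected Whitney complex, and all their chambers are bounded, then $\psi=\alpha\circ\phi$ for some homeomorphism $\alpha$ of $\R^3$.
\end{theorem}

We regard $\R^3$ as $\BS^3\sm\{\infty\}$. The next three sections do not require $X$ to be finite, so they serve for both theorems.

\section{Cutting along the complex}\label{sec cut}

Let $\phi\colon X\to\BS^3$ be locally flat, and put
\[
\Omega=\BS^3\sm\overline{\phi(X)},\qquad Y=\Omega\cup\phi(X).
\]
The set $Y$ is open, being the union of $\Omega$ and the charts. If $X$ is finite, then $Y=\BS^3$.

Consider a chart $U$ with graph $\Gamma$. For each region $F$ of $\Gamma$, we call $c\overline F\subset U$ a \emph{wedge} and $c(\partial F)$ a \emph{sheet}. By (P1), a wedge is homeomorphic to a closed half-space whose boundary is the sheet. The interiors of the wedges are the components of $U\cap\Omega$.

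\begin{lemma}\label{cut}
There are a metrisable 3-manifold $M$ with boundary and a proper continuous surjection $p\colon M\to Y$ such that
\begin{itemize}
\item[(i)] $p$ maps the interior of $M$ homeomorphically onto $\Omega$;
\item[(ii)] for each chart $U$, the space $p^{-1}(U)$ is the disjoint union of the wedges of $U$, and $p$ is the inclusion on each of them.
\end{itemize}
\end{lemma}

\begin{proof}
Scale $\BS^3$ to have diameter $1$. For $a,b\in\Omega$, let $d(a,b)$ be the infimum of the diameters of the connected subsets of $\Omega$ containing $a$ and $b$, or $1$ if there are none. This is a metric, which dominates the spherical metric and agrees with it locally. The inclusion of $\Omega$ therefore extends to a continuous map $p$ from the completion of $(\Omega,d)$ to $\BS^3$, which is a homeomorphism over $\Omega$. Let $M=p^{-1}(Y)$.

Let $y$ be a point of a chart $U$. We make two observations.
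\begin{itemize}
\item[(a)] In any wedge containing it, $y$ has arbitrarily small neighbourhoods that meet $\Omega$ in a connected set. These sets have arbitrarily small $d$-diameter.
\item[(b)] Points of $\Omega$ that are near $y$ and in different wedges have $d$-distance bounded away from $0$, because a connected subset of $\Omega$ joining them must leave $U$.
\end{itemize}
So a sequence in $\Omega$ that tends to $y$ in $\BS^3$ is $d$-Cauchy exactly when it eventually stays in one wedge, and two such sequences have the same limit in $M$ exactly when the wedge is the same. This gives a bijection from the disjoint union of the wedges to $p^{-1}(U)$. It is continuous by (a), the image of each wedge is open by (b), and on that image $p$ is a continuous inverse. This proves (ii).

It follows that $M$ is a manifold with boundary $p^{-1}(\phi(X))$, which gives (i). As a chart has finitely many wedges, every point of $Y$ has a compact neighbourhood with compact preimage. Hence $p$ is proper.
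\end{proof}

We identify the interior of $M$ with $\Omega$, and write $q=\phi^{-1}\circ p\colon\partial M\to X$. Subscripts $\phi$ and $\psi$ will indicate the embedding when necessary.

\section{Uniqueness of sheets}\label{sec sheets}

Fix an orientation of $\BS^3$. It orients $M$, hence $\partial M$, and hence every sheet. Using $\phi^{-1}$, we view the sheets as oriented surfaces in $X$. Two oriented surfaces through $x\in X$ have the same \emph{germ} at $x$ if they coincide, orientations included, in a neighbourhood of $x$.

By Lemma~\ref{cut}, $q$ embeds a neighbourhood of each $\xi\in\partial M$. Let $[\xi]$ be the germ of its image at $q(\xi)$, and put
\[
\cs_\phi(x)=\{[\xi]: q(\xi)=x\}.
\]
This set can be read off from \emph{any} chart containing $\phi(x)$: it consists of the germs at $x$ of the sheets that contain $x$. Taking a chart at $x$ and using (P1), we see the following.
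\begin{itemize}
\item[(S1)] If $x\notin G$, there are two points over $x$. Their germs are those of $X$ itself, with its two orientations near $x$.
\item[(S2)] If $x\in G$, distinct points over $x$ have germs that differ even when orientations are ignored.
\end{itemize}

\begin{lemma}\label{sheets}
Let $\phi,\psi\colon X\to\BS^3$ be locally flat. After composing $\psi$ with a reflection if necessary, we have $\cs_\phi(x)=\cs_\psi(x)$ for every $x\in X$.
\end{lemma}

\begin{proof}
Call $x$ \emph{positive} if $\cs_\phi(x)=\cs_\psi(x)$, and \emph{negative} if this holds after reversing all orientations in $\cs_\psi(x)$. Reflecting $\psi$ interchanges the two notions. By (S1), points outside $G$ are both positive and negative. By (S2), no point of $G$ is both.

Given $x$, take a $\phi$-chart and a $\psi$-chart at $x$. They yield neighbourhoods $N\cong c\Gamma$ and $N'\cong c\Gamma'$ of $x$ in $X$, and we may assume that $N'\subseteq N$. If $x$ is positive, then the finitely many sheets of the two charts agree in pairs near $x$, so all nearby points are positive. Thus the set of positive points is open, and so is the set of negative points.

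\begin{claim}\label{cone}
Each sheet $D$ of the $\phi$-chart meets $N'$ in the cone over a cycle $C_D$ of~$\Gamma'$.
\end{claim}

The set $D\cap N'$ is a surface, and is closed in $N'$. For each open edge $e$ of $\Gamma'$, the set $ce\sm\{0\}$ is a connected surface, and is open in $N'$. By invariance of domain, $D$ either contains it or misses it. The rest of $N'$ is 1-dimensional, so it contains no non-empty open subset of $D$. Hence $D\cap N'$ is the cone over a subgraph of $\Gamma'$. As this cone is a surface, the subgraph is a cycle.

\begin{claim}\label{edge}
If an open edge of $G$ has a positive point, then all its points are positive. The same holds for negative points.
\end{claim}

Let $x$ be any point of the open edge. Then $\Gamma'\cong\Theta_k$ with $k\ge3$, and $\ell=G\cap N'$ is the cone over the two points of degree $k$. By Claim~\ref{cone}, the sheets of both charts meet $N'$ in oriented cones over cycles of $\Gamma'$. Every such cone contains $\ell$, and is determined by its germ at any one point of $\ell$. So either all points of $\ell$ are positive or none is. Positivity is thus locally constant on the open edge, hence constant, and likewise for negativity.

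\begin{claim}\label{vertex}
Every vertex $x$ of $G$ is positive or negative.
\end{claim}

Let $D$ be a sheet of the $\phi$-chart. Shrink $N$ radially to a neighbourhood $N_0\subseteq N'$ of $x$. By (P2), the set $N_0\sm D$ is connected. It meets every component of
\[
N'\sm D\cong(\Gamma'\sm C_D)\times(0,\infty),
\]
since each of them has $x$ in its closure. Therefore $\Gamma'\sm C_D$ is connected. It then lies on one side of $C_D$ in $\BS^2$, so $C_D$ is facial. Thus, ignoring orientations, $\cs_\phi(x)\subseteq\cs_\psi(x)$, and by symmetry equality holds. In view of (S2), $D\mapsto C_D$ is a bijection onto the facial cycles of $\Gamma'$.

Suppose that distinct cycles $C_D$ and $C_E$ share an edge. By (S1), $D$ and $E$ are oppositely oriented along the cone over this edge, and so are the two corresponding $\psi$-sheets. Hence $\phi$ and $\psi$ orient $D\cap N'$ alike if and only if they orient $E\cap N'$ alike. The dual graph of $\Gamma'$ is connected, so the orientations agree on all sheets or on none. This proves the claim.

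\medskip
By Claim~\ref{vertex}, openness and Claim~\ref{edge}, every point of $G$ is positive or negative. This partitions $G$ into two relatively open sets. Since $G$ is connected, one of them is empty, and after a reflection if necessary all points of $X$ are positive.
\end{proof}

\begin{corollary}\label{beta}
After this reflection, there is a homeomorphism $\beta\colon\partial M_\phi\to\partial M_\psi$ with $q_\psi\circ\beta=q_\phi$.
\end{corollary}

\begin{proof}
By (S1) and (S2), a point over $x$ is determined by its germ. So Lemma~\ref{sheets} gives a bijection $\beta$ over $X$, defined by $[\beta(\xi)]=[\xi]$. The sheets through $\xi$ and $\beta(\xi)$ coincide near $q_\phi(\xi)$, and so have the same germs at all their nearby points. In the coordinates provided by these two sheets, $\beta$ is therefore the identity near $\xi$. Thus $\beta$ is a bijective local homeomorphism.
\end{proof}

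\section{The pieces are balls}\label{sec balls}

Simple connectedness enters only through the next lemma.

\begin{lemma}\label{balls}
If $X$ is simply connected, then every compact component $S$ of $\partial M$ is the boundary of a component of $M$ that is a closed 3-ball.
\end{lemma}

\begin{proof}
Take a collar $S\times[0,\infty)\subseteq M$ from Theorem~\ref{collar}. Then $K=S\times\{1\}$ is a closed, connected, bicollared surface in $\BS^3$. By Alexander duality mod $2$ it splits $\BS^3$ into two compact manifolds with boundary $K$, say $A\supset S\times(0,1)$ and $B\supset S\times(1,\infty)$. The connected set $\phi(X)$ misses $K$ and meets the closure of $S\times(0,1)$, so it lies in $A$. Consequently $B\subseteq\Omega$.

By Mayer--Vietoris, the inclusions induce an isomorphism
\[
H_1(K)\cong H_1(A)\oplus H_1(B).
\]
The restriction of $p$ to $S\times[0,1]$ is a homotopy that moves $K$ into $\phi(X)$ within $A$. As $H_1(X)=0$, the surjection $H_1(K)\to H_1(A)$ is zero, and so $H_1(A)=0$. Alexander duality gives $H_1(B)\cong H^1(A)=0$. Hence $H_1(K)=0$, and $K$ is a 2-sphere.

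By Theorem~\ref{GST}, $B$ is a ball. Then $B\cup(S\times[0,1])\subseteq M$ is a ball with boundary $S$. It is compact and open in $M$, so it is a component.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main inf}}\label{sec proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $X$ is finite, $M_\phi$ and $M_\psi$ are compact. Each of their components has non-empty boundary, as otherwise it would be an open and closed subset of $\BS^3$ missing the image of $X$. By Lemma~\ref{balls}, both manifolds are disjoint unions of balls.

We may reflect $\psi$, so Corollary~\ref{beta} provides a homeomorphism $\beta$ between their boundaries. Extend it radially over each ball to a homeomorphism $\hat\alpha\colon M_\phi\to M_\psi$. The maps $p_\phi$ and $p_\psi$ are injective on the interiors, and $q_\psi\circ\beta=q_\phi$, so $\hat\alpha$ carries the fibres of $p_\phi$ onto those of $p_\psi$. Being proper surjections, $p_\phi$ and $p_\psi$ are quotient maps. Hence $\hat\alpha$ descends to a homeomorphism $\alpha$ of $\BS^3$. For $x\in X$ and $\xi\in q_\phi^{-1}(x)$ we have
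\[
\alpha(\phi(x))=p_\psi(\beta(\xi))=\psi(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main inf}]
It suffices to show, for either embedding, that $Y=\R^3$ and that all components of $M$ are balls. The second paragraph of the previous proof then applies with $\R^3$ in place of $\BS^3$, using a reflection that fixes $\infty$. As the chambers are bounded, $X$ is infinite. So $\infty\in\overline{\phi(X)}$, and $Y\subseteq\R^3$.

Let $S$ be a component of $\partial M$. Its image $q(S)$ is closed because $p$ is proper. By invariance of domain it contains every open face that it meets, and as in Claim~\ref{cone} it is a union of closed faces. The interior of the component of $M$ containing $S$ lies in a chamber, so $p(S)$ is bounded. Thus $q(S)$ contains finitely many vertices, hence finitely many faces, and $S$ is compact. By Lemma~\ref{balls}, every component of $M$ with non-empty boundary is a ball.

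Call the images of these balls under $p$ \emph{blocks}, and let $V\subseteq Y$ be their union. Each block is compact and connected, and contains the image of a vertex. The set $V$ is the union of the charts and the interiors of the balls, so it is open, and the blocks form a locally finite family in $V$. It remains to show that the closed set $R=\R^3\sm V$ is empty.

Suppose not. The components of $R$ lie in chambers, so they are compact. In a locally compact Hausdorff space, every compact component has a compact open neighbourhood (\v Sura-Bura's theorem \cite{Remmert}). Hence some bounded open set $O\subset\R^3$ meets $R$ and has $\partial O\subseteq V$. Only finitely many blocks meet the compact set $\partial O$. Any other block meeting $O$ lies inside $O$, and so contains one of the finitely many vertex images in $O$. Thus only finitely many blocks meet $\overline O$, and $V\cap\overline O$ is compact. But then $R\cap O=R\cap\overline O$ is a non-empty subset of $\R^3$ that is both open and compact, which is impossible.
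\end{proof}

\end{document}
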